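\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathsf D}
\newcommand{\dcl}{d_{\mathrm{cl}}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}

\title{The Yang--Mills $\beta$-Function to All Orders in the BV Formalism}
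\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $\beta$-function of Yang--Mills theory with massless fermions to all orders in Costello's formalism, extending the one-loop theorem of Elliott, Williams and Yoo. Up to a formal change of coupling, it is independent of the quantization, the gauge fixing, and the choice of first- or second-order action. For matter in an orthogonal representation we prove that it agrees to all orders with the $\beta$-function of minimal subtraction. For any anomaly-free representation, chiral or not, we identify its two-loop coefficient, which determines the whole series whenever the one-loop coefficient is non-zero. The main tool is a bijection between formal solutions of the classical master equation and quantizations, valid for parity-invariant theories of gauge fields, fermions and scalars.
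\end{abstract}

\tableofcontents

\section{Introduction}

In Costello's formalism \cite{Cos}, a perturbative quantum field theory is a family of effective interactions, one for each length scale, subject to a flow equation and to the quantum master equation. Rescaling spacetime acts on such families. Elliott, Williams and Yoo \cite{EWY} defined the $\beta$-function as the cohomology class of the generator of this action, and computed its one-loop term for first-order Yang--Mills theory with fermions in a real representation. Their construction yields a $k$-loop term only when all lower terms vanish, so for an asymptotically free theory it stops at one loop. The same restriction appears in the work of Grady and Williams on sigma models \cite{GrW}. Bittleston and Costello \cite{BC} have since derived the one-loop coefficient from an index theorem, and they ask about higher loops.

In this paper we remove the restriction. Let $\g$ be a simple Lie algebra, and let the fermions lie in a representation $R=\bigoplus R_i$ with $\tr_R X^3=0$ for all $X\in\g$. We show that every strictly renormalizable quantization has a well-defined $\beta$-function
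\begin{equation}\label{eq:beta}
\beta(g)=-b_0\frac{g^3}{16\pi^2}-b_1\frac{g^5}{(16\pi^2)^2}-b_2\frac{g^7}{(16\pi^2)^3}-\cdots,
\end{equation}
that the series which occur form exactly one orbit under changes of coupling, and that
\begin{equation}\label{eq:b0b1}
b_0=\frac{11}3C(\g)-\frac23T(R),\qquad
b_1=\frac{34}3C(\g)^2-\sum_iT(R_i)\Bigl(\frac{10}3C(\g)+2C(R_i)\Bigr).
\end{equation}
If $R$ is orthogonal, as it is in \cite{EWY}, the orbit is that of the minimal subtraction $\beta$-function $\beta_{\MS}$. The precise statement is Theorem \ref{thm:main}. It follows that none of these theories is quantum scale-invariant, even when $b_0=0$.

The comparison with $\beta_{\MS}$ comes from a more general result, Theorem \ref{thm:MS}. For parity-invariant theories of gauge fields, fermions and scalars, minimal subtraction identifies solutions of the \emph{classical} master equation over $\C[[\hbar]]$ with quantizations in Costello's sense, and it identifies the two renormalization group flows.

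We do not recompute any Feynman integrals. The one-loop coefficient is due to Gross and Wilczek \cite{GW} and Politzer \cite{Pol}, and the two-loop coefficient to Caswell \cite{Cas} and Jones \cite{Jon}. The series $\beta_{\MS}$ is known at four loops \cite{RVL,Zol} and at five \cite{HRUVV}. Our contribution is to prove that these calculations compute invariants of Costello's theories. That the first two coefficients survive a change of coupling is elementary. The work lies in showing that the two formalisms differ by nothing more.

Several of our tools are adapted from the literature. Dimensional regularization and minimal subtraction are due to 't Hooft and Veltman \cite{tHV,tH}, and were given a rigorous treatment by Breitenlohner and Maison \cite{BM}. The argument that minimal counterterms preserve the master equation goes back to Zinn-Justin; see \cite{Ans} for a BV version. Induction on the flow equation is Polchinski's method \cite{Plc}, and solving it without a bare action is an idea of Wieczerkowski \cite{Wie}. For other comparisons of flow equations with subtraction schemes see \cite{PR,BLM}, and for two-loop Yang--Mills calculations with other regulators see \cite{MR,IK}. For chiral matter we need a version of the Adler--Bardeen theorem \cite{AB}. We prove it in the present setting by making the coupling position-dependent, an idea found in the work of Kraus \cite{Kra}.

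\subsection{Outline of the Paper}
Section \ref{sec:qft} rewrites Costello's axioms as equations on a space of local functionals. Section \ref{sec:beta} defines the $\beta$-function and proves its homotopy invariance. Section \ref{sec:YM} treats the classical Yang--Mills theory and its two formulations. Section \ref{sec:loops} states and proves the main theorem. The calculus in complex dimension is set up in Appendix \ref{app}.

\subsection{Notation and Terminology}
\begin{itemize}
\item We work over $\C$. Functionals are invariant under $\mathrm{Spin}(4)\ltimes\R^4$ and are taken modulo constants.
\item $\cA$ is a commutative dg algebra of parameters, whose differential we include in the BV differential $Q$. We write $\Omega=\C[r,dr]$ for the polynomial forms on $[0,1]$.
\item $G$ is the simply connected group of $\g$. For an orthonormal basis $e_a$ of the compact form, define $T(R)$ by $\tr_Re_ae_b=-T(R)\delta_{ab}$. If $R$ is irreducible, $\sum e_a^2$ acts on it by $-C(R)$. We call $R$ \emph{orthogonal} if it has a non-degenerate invariant symmetric form.
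\end{itemize}

\section{Perturbative Quantum Field Theory}\label{sec:qft}

\subsection{Free Theories and Functionals}
The fields of a free BV theory are Schwartz functions on $\R^4$ with values in a finite-dimensional graded super vector space $E$. They carry a pairing of degree $-1$ and a constant-coefficient differential $Q$. Each component of $E$ has a scaling dimension $\delta$. Paired components have dimensions adding up to $4$, and $Q$ is homogeneous.

A $k$-linear functional has a Fourier kernel $f(p_1,\dots,p_k)$ on the subspace $\sum p_a=0$. Let $\cF_k$ be the space of graded symmetric kernels that are smooth with all derivatives polynomially bounded. On a component whose legs have dimensions $\delta_a$, put
\[
D=4-\sum_a\delta_a,\qquad \D=\tfrac12\Bigl(\sum_ap_a\cdot\partial_{p_a}-D\Bigr).
\]
In our examples $D$ is an integer. Let $\pi f$ be the Taylor term of $f$ of degree $D$ at $p=0$. The image $\cL$ of $\pi$ is the space of \emph{marginal} local functionals. In our examples it is finite-dimensional in each cohomological degree.

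\begin{lemma}\label{lem:euler}
The kernel of $\D$ is $\cL$. The operator $\D+z$ has an inverse meromorphic in $z$, and on $\ker\pi$ this inverse is holomorphic for $|z|<1/2$.
\end{lemma}

\begin{proof}
A smooth homogeneous function is a polynomial, which determines the kernel of $\D+z$. If $f_q$ are the Taylor terms of $f$ and $a$ is large, the inverse is
\begin{equation}\label{eq:resolvent}
\sum_{q<a}\frac{2f_q(p)}{2z+q-D}+2\int_0^1s^{2z-D-1}\Bigl(f-\sum_{q<a}f_q\Bigr)(sp)\,ds .
\end{equation}
The integral converges in $\cF_k$ by Taylor's formula, and one checks the claim by integrating by parts in $s$.
\end{proof}

\subsection{Regularization}
For a symmetric kernel $K(p)\in E\otimes E$, let $\partial_K$ contract two legs of one functional with $K$, and let $\{-,-\}_K$ join two functionals by $K$. The inverse $K_0$ of the pairing gives the classical bracket $\{-,-\}$.

\begin{definition}
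A \emph{regularization} over $\cA$ is a pair of invariant symmetric kernels $K_t,P_t$ of degrees $1$ and $0$, each of the form $e^{-tp^2}$ times a polynomial in $(t,p)$ with coefficients in $\cA$. We require that $K_t$ equal $K_0$ at $t=0$, and that
\[
QK_t=0,\qquad QP_t=-\partial_tK_t .
\]
Giving $p$ weight $1$ and $t$ weight $-2$, we also require their components of type $(\delta,\delta')$ to be homogeneous of weights $\delta+\delta'-4$ and $\delta+\delta'-2$.
\end{definition}

The basic examples are the kernels of $e^{-t[Q,h]}$ and $he^{-t[Q,h]}$. Here $h$ is a homogeneous self-adjoint operator of degree $-1$, and $[Q,h]-p^2$ is nilpotent and commutes with $h$. Costello's gauge fixing operators also satisfy $h^2=0$. We do not impose this, and the next lemma will show that the extra freedom is harmless.

\begin{lemma}\label{lem:reg}
Any two regularizations over $\C$ are the endpoints of a regularization over $\Omega$.
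\end{lemma}

\begin{proof}
Call them $(K,P)$ and $(K',P')$. The kernel $\int_0^\infty P_t\,dt$ has entries in $\C[p,1/p^2]$, and $Q$ sends it to $K_0$. So $Q$ is acyclic over this ring. The closed kernel $\int_0^\infty(P_t-P_t')\,dt$ is therefore exact, with a symmetric, invariant, homogeneous primitive. Write the primitive as $\int_0^\infty\rho_t\,dt$, with $\rho_t$ a homogeneous polynomial times $e^{-tp^2}$, and put
\[
q_t=\int_0^t(P_s-P'_s-Q\rho_s)\,ds=-\int_t^\infty(P_s-P'_s-Q\rho_s)\,ds .
\]
The second expression shows that $e^{tp^2}q_t$ has entries in $\C[t,p,1/p^2]$. The first shows that they are entire, so they are polynomials. Moreover $q_0=0$ and $Qq_t=K'_t-K_t$. The required family is
\[
K'_t+r(K_t-K'_t)-dr\,q_t,\qquad P'_t+r(P_t-P'_t)+dr\,\rho_t.\qedhere
\]
\end{proof}

\subsection{Interacting Theories}
Write the kernels of an effective interaction $I[L]$ as $L^{-D/2}f(\ell;\sqrt L\,p)$, where $\ell=\log L$. Costello's flow equation and quantum master equation become
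\begin{gather}
(\partial_\ell+\D)f=\hbar\,\partial_Pf+\tfrac12\{f,f\}_P,\label{eq:flow}\\
\theta(f):=Qf+\hbar\,\partial_Kf+\tfrac12\{f,f\}_K=0,\label{eq:qme}
\end{gather}
where $P=P_1$ and $K=K_1$. Rescaling spacetime translates $\ell$, so strict renormalizability says that $f$ is polynomial in $\ell$ at each order. Costello's locality axiom then follows by Taylor expansion in $p$.

\begin{definition}
A series in $\hbar$ is \emph{admissible} if it has degree $0$ and is at least cubic modulo $\hbar$. A \emph{prequantization} is an admissible solution $f=\sum\hbar^if_{i,k}$ of \eqref{eq:flow} with $f_{i,k}\in\cF_k[\ell]\otimes\cA$. It is a \emph{quantization} if $\theta(f)=0$.
\end{definition}

We order the indices $(i,k)$ lexicographically. The right side of \eqref{eq:flow} at $(i,k)$ involves only earlier components. By Lemma \ref{lem:euler}, $\partial_\ell+\D$ is surjective on $\cF_k[\ell]$ with kernel $\cL_k$. Hence every admissible $J\in(\cL\otimes\cA)[[\hbar]]$ determines a unique prequantization $f_J$ with $\pi f_J|_{\ell=0}=J$, and we identify $f_J$ with $J$. In the same way, a solution $X$ of the linearization of \eqref{eq:flow} is freely determined by $\pi X|_{\ell=0}$. Define
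\[
\Theta(J)=\pi\theta(f_J)|_{\ell=0},\qquad \cO_\beta(J)=-2\,\pi\partial_\ell f_J|_{\ell=0},
\]
and let $d_J$ be the derivative of $\Theta$ at $J$. Thus $\cO_\beta$ is the $\beta$-functional of \cite{EWY}, normalized as the logarithmic derivative with respect to the energy $L^{-1/2}$.

\begin{prop}\label{prop:basic}
The series $J$ is a quantization if and only if $\Theta(J)=0$. We always have $d_J\Theta(J)=0$, and there are expansions by loop number
\[
\Theta(J)=QJ+\tfrac12\{J,J\}+\hbar\Theta_1(J)+\cdots,\qquad \cO_\beta(J)=\hbar\cO_1(J)+\hbar^2\cO_2(J)+\cdots .
\]
\end{prop}

\begin{proof}
The equations for $K_t$ and $P_t$ make $Q+\hbar\partial_{K_L}$ compatible with the flow, exactly as in \cite[Chapter 5]{Cos}. So $\theta(f)$ solves the linearization of \eqref{eq:flow}, and is the derivative of $f_J$ in the direction $\Theta(J)$. This gives the first claim. The second is the local part of the identity $(Q+\hbar\partial_K+\{f,-\}_K)\theta(f)=0$.

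The loop-free part of $I[L]$ is the sum over trees with vertices $J$ and edges $\int_0^LP_t\,dt$. Its rescaled kernel is independent of $\ell$, and its Taylor term of degree $q$ is proportional to $L^{(q-D)/2}$. So $\pi$ extracts the limit $L\to0$, in which only $J$ survives and $K_L$ becomes $K_0$.
\end{proof}

Suppose $J\equiv I$ modulo $\hbar$, where $I$ solves the classical master equation. Then $d_J$ reduces to $\dcl=Q+\{I,-\}$. If $\Theta(J)=\hbar^i\Xi+O(\hbar^{i+1})$, the \emph{obstruction} $\Xi$ is $\dcl$-closed, and adding $\hbar^iX$ to $J$ adds $\dcl X$ to $\Xi$. Differentiating $d_J\Theta(J)=0$ gives
\begin{equation}\label{eq:curv}
d_J^2X=\hbar^i\{\Xi,X\}+O(\hbar^{i+1}).
\end{equation}
For a quantization $d_J^2=0$, and we write $\Def(J)=((\cL\otimes\cA)[[\hbar]],d_J)$. Since \eqref{eq:flow} and \eqref{eq:qme} are invariant under translation of $\ell$, the element $\cO_\beta(J)$ is a cocycle in $\Def(J)$.

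\section{The $\beta$-function}\label{sec:beta}

\subsection{Changes of Coupling}
Give the component of index $(i,k)$ the \emph{weight} $2i+k-2$, and let $\cN$ multiply each component by its weight. In Yang--Mills theory the weight is the power of $g$. We may therefore set $g=1$ and recover $g$ by putting $\hbar=g^2$. For $u\in1+\hbar\C[[\hbar]]$ define
\[
X^u=\sum u^{2i+k-2}\hbar^iX_{i,k}.
\]
This is the change of coupling $g\mapsto\tilde g=g\,u(g^2)$. Equations \eqref{eq:flow} and \eqref{eq:qme} respect the weight, so
\begin{equation}\label{eq:weight}
\Theta(J^u)=\Theta(J)^u,\qquad \cO_\beta(J^u)=\cO_\beta(J)^u,\qquad d_J\cN J=\cN\Theta(J).
\end{equation}

\subsection{The $\beta$-function to All Orders}
Fix a classical interaction $I\in\cL$, and assume that
\begin{equation}\label{eq:H}
H^0(\cL,\dcl)\text{ is one-dimensional and spanned by }\cN I .
\end{equation}
For any quantization $J$ of $I$, the cocycle $\cN J$ then generates $H^0(\Def(J))$ over $\C[[\hbar]]$. Indeed, from any cocycle we can subtract some $c\,\cN J+d_JY$, divide by $\hbar$, and repeat.

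\begin{definition}
The quantization $J$ is \emph{non-degenerate} if $[\cN J]$ is not a torsion class. In that case there is a unique $b\in\hbar\C[[\hbar]]$ with $[\cO_\beta(J)]=b\,[\cN J]$. The \emph{$\beta$-function} of $J$ is $\beta_J(g)=g\,b(g^2)$.
\end{definition}

The leading term of $\beta_J$ records the one-loop class of \cite{EWY}. Non-degeneracy needs proof, since an anomalous classical symmetry could make a multiple of $\cN J$ exact.

\begin{prop}\label{prop:homotopy}
Suppose we are given a regularization and a classical interaction over $\Omega$. Every quantization at one endpoint extends to a quantization over $\Omega$. For any quantization over $\Omega$, condition \eqref{eq:H}, non-degeneracy and the $\beta$-function agree at the two endpoints.
\end{prop}

\begin{proof}
The elements of $(\cL\otimes\Omega,\dcl)$ vanishing at a given endpoint form an acyclic complex. To see this, filter by the number of legs, which leaves the differential $Q$ on $\cL\otimes\Omega$, and apply the Poincar\'e lemma. The obstructions to extension lie in this complex, so they can be removed without changing the endpoint.

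For a quantization $H$ over $\Omega$, the two restriction maps out of $\Def(H)$ are quasi-isomorphisms modulo $\hbar$, and hence quasi-isomorphisms. They carry $\cN H$ and $\cO_\beta(H)$ to the corresponding cocycles at the endpoints.
\end{proof}

\begin{prop}\label{prop:orbit}
Assume \eqref{eq:H}, and let $J$ be a non-degenerate quantization of $I$. Then all quantizations of $I$ are non-degenerate. Their $\beta$-functions are exactly the series
\begin{equation}\label{eq:pullback}
\beta_{J^u}(g)=\frac{\beta_J(\tilde g)}{d\tilde g/dg},\qquad \tilde g=g\,u(g^2).
\end{equation}
\end{prop}

\begin{proof}
The map $X\mapsto X^u$ is an isomorphism of complexes $\Def(J)\to\Def(J^u)$, semilinear for $\hbar\mapsto u^2\hbar$. Also $\cN(J^u)=(1+2\hbar u'/u)(\cN J)^u$. So $J^u$ is non-degenerate, and \eqref{eq:weight} gives \eqref{eq:pullback}.

By Proposition \ref{prop:homotopy}, it remains to join any quantization $J'$ to some $J^u$ over $\Omega$. Start with $u=1$ and $H=(1-r)J'+rJ$. Suppose that $H$ has endpoints $J'$ and $J^u$, and that its first obstruction is $\hbar^i\Xi$. Then $\Xi$ vanishes at both endpoints. Integration over $[0,1]$ identifies the first cohomology of such elements with $H^0(\cL)$. Hence $\Xi=\dcl(X+c\,r\,\cN I)$, where $c\in\C$ and $X$ vanishes at both endpoints. Put $v=u-c\hbar^i$. Then $H-\hbar^iX+r(J^v-J^u)$ has endpoints $J'$ and $J^v$, and has no obstruction at order $\hbar^i$. This process converges $\hbar$-adically.
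\end{proof}

\section{The BV Formalism for Yang--Mills Theory}\label{sec:YM}

The second-order theory has a ghost $c$, a connection $A$, a fermion $\psi=(\psi_+,\psi_-)$ with values in $S_+\otimes R\oplus S_-\otimes R^*$, and their antifields. The dimensions of $c,A,\psi,\psi^\vee,A^\vee,c^\vee$ are $0,1,\frac32,\frac52,3,4$. With the usual signs, the Euclidean action is
\[
S=S_0+\int\langle A^\vee,d_Ac\rangle+\langle\psi^\vee,c\psi\rangle+\tfrac12\langle c^\vee,[c,c]\rangle,
\qquad S_0=\int\tfrac12|F_A|^2+\langle\psi_-,\slashed D_A\psi_+\rangle .
\]
The interaction $I$ is minus the non-quadratic part of $S$, and $\dcl=-\{S,-\}$. If $R$ is orthogonal, $\psi$ is a section of $(S_+\oplus S_-)\otimes R$, as in \cite{EWY}.

Let $h$ act by $d^*$ from $A$ to $c$, by the identity from $A^\vee$ to $A$, by $d$ from $c^\vee$ to $A^\vee$, and by the Dirac operator from $\psi^\vee$ to $\psi$. Normalize its components so that $[Q,h]=p^2$. We call the result the \emph{Feynman regularization}. Its propagator $\int_0^\infty P_t\,dt$ has components $\delta_{\mu\nu}/p^2$ of type $AA$, $p_\mu/p^2$ of type $A^\vee c$, and $\slashed p/p^2$ of type $\psi\psi$. With $A^\vee=d\bar c$, these are the Faddeev--Popov rules in Feynman gauge.

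\subsection{The Obstruction-Deformation Complex}
Flavour symmetries give classes of degree $-1$, so the cohomology is not that of the pure gauge theory in all degrees. We prove what we need directly, by standard arguments \cite{BBH}.

A marginal functional contains at most one antifield. Those of degree $-1$ have the form
\begin{equation}\label{eq:Y}
Y=\int\langle A^\vee,xA\rangle+\langle c^\vee,yc\rangle+\langle\psi^\vee,z\psi\rangle,
\qquad x,y\in\operatorname{End}\g,\quad z\in\operatorname{End}R\oplus\operatorname{End}R^*.
\end{equation}
They generate linear changes of fields. Let $Y_0$ be the one for which $\{-,Y_0\}$ counts fields minus antifields. Comparing terms gives
\begin{equation}\label{eq:Y0}
\cN I=\dcl Y_0+2S_0.
\end{equation}
Let $\cL_\sigma$ consist of the functionals $\int\sigma\Lambda$, where $\sigma$ is an inert scalar of dimension $0$ and $\Lambda$ is a local density of dimension $4$.

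\begin{lemma}\label{lem:coh}
Every class in $H^1(\cL)$ has a representative without antifields. Condition \eqref{eq:H} holds, and $H^1(\cL_\sigma)=0$.
\end{lemma}

\begin{proof}
Give $A^\vee$ and $\psi^\vee$ antifield number $1$, and $c^\vee$ antifield number $2$. Then $\dcl$ is the gauge differential $\gamma$ plus a term that lowers this number. Under $\gamma$:
\begin{itemize}
\item the terms containing $c^\vee$ form the acyclic complex $C^\bullet(\g;\g)$;
\item the terms containing $A^\vee$ contain one factor $A$ or $dc$, and form the cone of the identity of $C^\bullet(\g;\operatorname{End}\g)$;
\item the terms containing $\psi^\vee$ form $C^{\bullet+1}(\g;\operatorname{End}R\oplus\operatorname{End}R^*)$, which is exact in degrees $0$ and $1$ by Whitehead's lemmas.
\end{itemize}
So antifields can be removed from cocycles of degrees $0$ and $1$.

In degree $0$ we are left with a gauge-invariant functional of $A$ and $\psi$. Its quadratic part agrees with that of a combination of $\int|F_A|^2$ and $\int\langle\psi_-,\slashed D_Az\psi_+\rangle$, with $z\in\operatorname{End}_G R$. The latter functional is exact. Subtract this combination. The lowest remaining term is at least cubic and is invariant under $A\mapsto A+dc$. Its variation with respect to $A$ is then a polynomial in $dA$, $\psi$ and their derivatives, of dimension $3$ and at least quadratic. Such a polynomial is a bilinear in $\psi$ without derivatives. Invariance would make this bilinear identically conserved, so it vanishes. Thus $S_0$ spans $H^0$.

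Suppose $S_0=\dcl Y$. By averaging, we may take $x$ and $y$ in \eqref{eq:Y} to be scalars. The $c^\vee cc$ term forces $y=0$, and the $A^\vee dc$ term then forces $x=0$. But now $\dcl Y$ vanishes when $\psi=0$, a contradiction. With \eqref{eq:Y0} this proves \eqref{eq:H}.

On densities, the cohomology of $\gamma$ is $H^\bullet(\g;\mathcal K)$, where $\mathcal K$ consists of polynomials in the curvature, the fermions, the antifields and their covariant derivatives \cite[Section 8]{BBH}. In total degree $1$, antifield numbers $0$, $1$ and $2$ contribute $H^1$, $H^2$ and $H^3(\g;\g)$ respectively. All three vanish.
\end{proof}

\subsection{First-Order Yang--Mills}
The first-order theory has an additional adjoint-valued self-dual two-form $B$, with $B$ and $B^\vee$ of dimension $2$. The term $\frac12|F_A|^2$ is replaced by
\[
\langle B,F_A\rangle-\tfrac14|B|^2+\langle B^\vee,[c,B]\rangle .
\]
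The gauge fixing operator of \cite[Chapter 6]{Cos} and \cite[Section 4.3]{EWY} squares to zero, and its commutator with $Q$ is $p^2$ plus an operator of square zero. So it defines a regularization in our sense.

\begin{prop}\label{prop:first}
Suppose the second-order theory with the Feynman regularization has a non-degenerate quantization. Then both formulations, with any regularization, satisfy \eqref{eq:H}, have only non-degenerate quantizations, and have the same set of $\beta$-functions.
\end{prop}

\begin{proof}
Lemma \ref{lem:reg} and Propositions \ref{prop:homotopy} and \ref{prop:orbit} deal with changes of regularization. It remains to compare the two actions.

The linear symplectic map induced by $B\mapsto B+2d_+A$ identifies the free first-order theory with the sum of the free second-order theory and the contractible pair $(B,B^\vee)$. It carries regularizations to regularizations. Next, for a cubic $Y\in\cL$ of degree $-1$, the Hamiltonian flow $I(r)$ is polynomial in $r$, and $I(r)\pm dr\,Y$ is a classical interaction over $\Omega$ for one choice of sign. We use two such flows.

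The flow of a multiple of $\int\langle B^\vee,[A,A]\rangle$ completes the substitution $B\mapsto B+2F_A^+$. Since $\int\langle F_A\wedge F_A\rangle=0$, it leads to
\[
S-\tfrac14\int|B|^2+\int\langle B^\vee,[c,B]\rangle .
\]
The flow of a multiple of $\int\langle B^\vee,[c,B^\vee]\rangle$ cancels the last term and leaves a term $Z$ of type $B^\vee B^\vee cc$. The $BB^\vee cc$ component of the master equation says that $B\,\partial Z/\partial B^\vee=0$, so $Z=0$.

We have reached the action $S-\frac14\int|B|^2$. Regularize it by the Feynman $h$ together with $p^2Q^{-1}$ on the contractible pair. A second-order quantization $J$ is then a quantization of this theory, with the same $\cN J$ and $\cO_\beta(J)$. The inclusion of deformation complexes is a quasi-isomorphism, because modulo $\hbar$ the operator $B^\vee\partial/\partial B$ contracts all terms involving $B$ or $B^\vee$. Now apply Propositions \ref{prop:homotopy} and \ref{prop:orbit} again.
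\end{proof}

\section{Higher-Loop Divergences}\label{sec:loops}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $\g$ be simple, and let $R$ be a finite-dimensional representation with $\tr_RX^3=0$ for all $X\in\g$. Consider massless Yang--Mills theory with matter $R$, in either formulation and with any regularization.
\begin{enumerate}
\item Quantizations exist, and all are non-degenerate. Their $\beta$-functions form a single orbit under the changes of coupling \eqref{eq:pullback}. This orbit depends only on $\g$, its invariant form, and $R$.
\item If $R$ is orthogonal, the orbit contains $\beta_{\MS}$.
\item For every $R$ as above, the first two coefficients are given by \eqref{eq:b0b1}.
\end{enumerate}
\end{theorem}

\begin{remark}
A Dirac fermion in $V$ corresponds to $R=V\oplus V^*$ and contributes $-\frac43T(V)$ to $b_0$. This is the formula of \cite{EWY}, with their $C(V)$ read as the index of $V$. For $\mathrm{SU}(3)$ with $n_f$ quarks we get $b_0=11-\frac23n_f$ and $b_1=102-\frac{38}3n_f$.
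\end{remark}

\subsection{Structure of the Calculation}
By Proposition \ref{prop:first} we may use the second-order theory with the Feynman regularization. We begin in greater generality. Let $\g$, $V$ and $W$ be any finite-dimensional spaces with non-degenerate symmetric forms. Take the free theory of gauge fields in $\g$, fermions in $(S_+\oplus S_-)\otimes V$ and scalars in $W$. The scalars have dimension $1$, and on them $Q=p^2$ and $h=1$. Let $\cL^{\rm ev}\subset\cL$ be the reflection-invariant part.

We recall the definition of the minimal counterterms used in \cite{RVL,Zol}. Let $I\in(\cL^{\rm ev}\otimes\cA)[[\hbar]]$ be admissible. Evaluate its graphs in dimension $d=4-2\eps$ with $\tr1=4$, and replace $p^2$ by $p^2+m^2$ in every denominator. Add the local counterterms, polynomial in $m^2$ and consisting of pure poles in $\eps$, that make all connected amputated amplitudes regular at $\eps=0$. They are unique, and we prove their existence below. Setting $m=0$ gives the \emph{bare interaction}
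\[
I^{\rm b}=I+\sum_{j\ge1}C_j(I),
\]
where $C_j$ is the $j$-loop counterterm. The minimal subtraction vector field is
\[
\mathcal B(I)=2\sum_{j\geq1}j\,\Res_{\eps=0}C_j(I).
\]

\begin{theorem}\label{thm:MS}
There is a bijection $\MS$ from the set of admissible elements of $(\cL^{\rm ev}\otimes\cA)[[\hbar]]$ to itself, natural in $\cA$ and commuting with $I\mapsto I^u$, such that:
\begin{enumerate}
\item $\MS(I)$ is a quantization if and only if $QI+\frac12\{I,I\}=0$;
\item the derivative of $\MS$ at $I$ sends $\mathcal B(I)$ to $\cO_\beta(\MS(I))$.
\end{enumerate}
\end{theorem}

Taking for $\cA$ the forms on simplices, we obtain an isomorphism between the simplicial sets of formal classical theories and of reflection-invariant quantizations. This covers semisimple gauge groups, quartic potentials and scalar Yukawa couplings.

We prove Theorem \ref{thm:MS} first and specialize it to orthogonal $R$. We then reach chiral matter by interpolating in the number of flavours.

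\subsection{Minimal Subtraction}
We work with the uniform functionals of Appendix \ref{app}. These can be contracted in any complex dimension $d$, and their marginal part is $\cL^{\rm ev}$.

\begin{proof}[Proof of Theorem \ref{thm:MS}]
\emph{Step 1: the bare flow.} Let $I^{\rm b}$ be any admissible element with coefficients in $\C[\eps^{-1}]$. Sum its connected massless graphs, with all Schwinger parameters in $(0,L]$ and a formal factor $\kappa$ for each loop. At a given order the integrals converge for $\operatorname{Re}\eps\gg0$, by Appendix \ref{app}. By homogeneity the rescaled sum has the form
\[
f=\sum_j(\kappa x)^jf^{(j)},\qquad x=e^{\eps\ell},
\]
where $f^{(j)}$ comes from the graphs with $j$ loops. Differentiating in $L$ gives
\begin{equation}\label{eq:dflow}
(\partial_\ell+\D)f=\kappa\hbar x\,\partial^d_Pf+\tfrac12\{f,f\}_P .
\end{equation}
For $j\geq1$ this expresses $(j\eps+\D)f^{(j)}$ through earlier components. So Lemma \ref{lem:euler} continues $f$ meromorphically in $\eps$. For a polynomial in $x$, call $\pi$ of its constant term its \emph{bare part}. As in Proposition \ref{prop:basic}, the bare part of $f$ is $I^{\rm b}$.

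\emph{Step 2: subtraction.} Put $y=(x-1)/\eps$. Call a polynomial in $x$ \emph{regular} if its coefficients as a polynomial in $y$ are holomorphic at $\eps=0$. We have $\partial_\ell=(1+\eps y)\partial_y$, and $y=\ell$ at $\eps=0$. We claim that there is a unique $I^{\rm b}=I+(\text{pure poles})$, polynomial in $\kappa$ at each order, for which $f$ is regular.

Suppose the components before $(i,k)$ are regular. Then so is the right side of \eqref{eq:dflow} at $(i,k)$. In the basis $y^a$, the operator $\partial_\ell+\D$ is triangular with diagonal entries $a\eps+\D$. By Lemma \ref{lem:euler}, $(1-\pi)f_{i,k}$ is regular. Also $(1+\eps y)\partial_y\pi f_{i,k}$ is regular. Since $1+\eps y\equiv1$ modulo $\eps$, it follows that $\partial_y\pi f_{i,k}$ is regular. The only possible pole is therefore in $\pi f_{i,k}|_{y=0}$. This equals $I^{\rm b}_{i,k}$ plus terms depending on earlier components, so a unique pure pole cancels it. The claim follows.

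Now set $\kappa=1$ and $\eps=0$, and evaluate on four-dimensional fields. By Proposition \ref{prop:uniform} we get a prequantization, which we define to be $\MS(I)$. Its component $(i,k)$ is $I_{i,k}$ plus a function of earlier components, so $\MS$ is bijective. Each step is natural in $\cA$ and respects the weight.

\emph{Step 3: these are the usual counterterms.} Repeat Steps 1 and 2 with $e^{-t(p^2+m^2)}$ in place of $e^{-tp^2}$. Here $m$ is scaled like a momentum, so that $\D$ includes $\frac12m\partial_m$ and marginal functionals may contain $m^2$. The arguments are unchanged and commute with setting $m=0$. We obtain pure pole counterterms that make $f$ regular and reduce to those of Step 2 at $m=0$.

For $m>0$, split the range of each Schwinger parameter at $t=1$. The full amplitudes become finite sums of graphs with vertices $f|_{\ell=0}$ and edges $t_e\in[1,\infty)$. Apart from the factor $e^{-m^2\sum t_e}$, their integrands are holomorphic near $\eps=0$ and polynomially bounded in $t$, by Appendix \ref{app}. So the full amplitudes are regular. By uniqueness, the coefficient of $\kappa^j$ in $I^{\rm b}$ is $C_j(I)$.

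\emph{Step 4: a uniqueness principle.} Let $F$ be a regular solution of the linearization of \eqref{eq:dflow}. Suppose its bare part is $F_0+(\text{pure poles})$, with $F_0$ independent of $\eps$. We claim that $F$ and $F_0$ have the same first non-zero component, or both vanish.

The first non-zero component of $F$ is killed by $\partial_\ell+\D$. For generic $\eps$ and $j\geq1$, the operator $j\eps+\D$ is injective. So this component is independent of $x$ and marginal, and hence equals its own bare part. Being regular, it equals the corresponding component of $F_0$. Wherever a component of $F$ vanishes, so does that of $F_0$. This proves the claim.

\emph{Step 5: the master equation.} Take $\kappa=1$ and
\[
F=Qf+\hbar x\,\partial^d_Kf+\tfrac12\{f,f\}_K .
\]
This is regular. It solves the linearized equation, because that fact rests on an identity among contraction operators valid in every integer dimension, to which Proposition \ref{prop:uniform} applies. Its bare part is $QI^{\rm b}+\frac12\{I^{\rm b},I^{\rm b}\}$. Neither $Q$ nor the bracket involves $d$, so this is $QI+\frac12\{I,I\}$ plus pure poles. At $\eps=0$, $F$ specializes to $\theta(f_{\MS(I)})$, and specialization is injective on marginal functionals. Step 4 now gives (1).

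\emph{Step 6: rescaling.} The operator $\partial_\ell-\eps\kappa\partial_\kappa$ kills $\kappa x$. Hence $-2(\partial_\ell-\eps\kappa\partial_\kappa)f$ is a regular solution of the linearized equation. At $\kappa=1$ its bare part is
\[
2\eps\kappa\partial_\kappa I^{\rm b}=\mathcal B(I)+(\text{pure poles}).
\]
The derivative of the subtracted solution $f$ in the direction $\mathcal B(I)$ has the same properties. By Step 4 the two are equal. Setting $\eps=0$ gives (2).
\end{proof}

\subsection{Orthogonal Matter}
For a $G$-invariant action close to $S$, let $z_1$, $z_2$ and $z_3$ be the coefficients of $\langle A^\vee,[A,c]\rangle$, $\langle A^\vee,dc\rangle$ and $\frac12|dA|^2$. Put
\[
\mathsf g=z_1z_2^{-1}z_3^{-1/2},
\]
viewed as a function of the interaction. The usual coupling renormalization constant is $Z_g=\mathsf g(I^{\rm b})$, and by definition \cite{RVL,Zol}
\[
\beta_{\MS}(g)=g\,b_{\MS}(g^2),\qquad b_{\MS}=2\hbar\,\partial_\hbar\Res_{\eps=0}Z_g .
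\]
Our fermion loops have half the weight of Dirac loops in $R$. So the published formulas apply with multiplicity $\frac12$ for each irreducible summand of $R$. In particular, \cite[(3.1), (3.2)]{Zol} states that the first two coefficients of $\beta_{\MS}$ are \eqref{eq:b0b1}.

\begin{prop}\label{prop:orth}
If $R$ is orthogonal, then $J=\MS(I)$ is a quantization of Yang--Mills theory, and $[\cO_\beta(J)]=b_{\MS}[\cN J]$.
\end{prop}

\begin{proof}
The interaction $I$ is reflection-invariant, so $J$ is a quantization by Theorem \ref{thm:MS}. Apply that theorem over a square-zero algebra with generators $\eta$ and $d\eta$ of suitable degree. It shows that the derivative of $\MS$ at $I$ is an injective chain map $(\cL^{\rm ev}[[\hbar]],\dcl)\to\Def(J)$. This map sends $\cN I$ to $\cN J$ and $\mathcal B(I)$ to $\cO_\beta(J)$.

Thus $\mathcal B(I)$ is closed. It is also $G$-invariant. By Lemma \ref{lem:coh} and averaging,
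\[
\mathcal B(I)=b\,\cN I+\dcl Y
\]
with $Y$ invariant under $G$ and under reflections. It remains to identify $b$. On $A$, $c$ and their antifields, $Y$ generates rescalings, and these leave $\mathsf g$ unchanged. So the derivative $\mathsf g'$ at $I$ kills $\dcl Y$, while $\mathsf g'(\cN I)=1$. Since $I^{\rm b}-I$ consists of pure poles, $\Res Z_g=\mathsf g'(\Res I^{\rm b})$. Finally $C_j(I)$ is proportional to $\hbar^j$. Therefore $b=\mathsf g'(\mathcal B(I))=b_{\MS}$.
\end{proof}

\subsection{Chiral Matter}\label{sec:chiral}
Now let $R$ be any representation with $\tr_RX^3=0$. We first prove the Adler--Bardeen theorem in the form we need.

\begin{lemma}\label{lem:AB}
If $\Theta(J)=\hbar^i\Xi+O(\hbar^{i+1})$ with $i\geq2$, then $\Xi$ is exact.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coh} we may adjust $J$ so that $\Xi$ has no antifields. The constructions of Section \ref{sec:qft} allow one extra leg $\sigma$ that is never contracted. So $d_J$ acts on $\cL_\sigma[[\hbar]]$, satisfies \eqref{eq:curv}, and commutes with setting $\sigma=1$.

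Let $\Lambda$ be the gauge-invariant density of $S_0$. Then $\int\sigma\Lambda$ is $\dcl$-closed, and its bracket with $\Xi$ is zero. By \eqref{eq:curv}, any lift of it has $d_J^2=O(\hbar^{i+1})$. Since $H^1(\cL_\sigma)=0$, we can correct the lift order by order until it is closed modulo $\hbar^{i+1}$. Setting $\sigma=1$ gives $X\in\cL[[\hbar]]$ with
\[
X\equiv S_0\pmod\hbar,\qquad d_JX=O(\hbar^{i+1}).
\]
Put $U=\cN J-d_JY_0-2X$. By \eqref{eq:Y0}, $U$ is divisible by $\hbar$. On the $k$-leg part of $\hbar^i\Xi$, the operator $\cN$ acts by $2i+k-2$ and $\{-,Y_0\}$ acts by $k$. So \eqref{eq:weight} and \eqref{eq:curv} give
\[
d_JU=(2i-2)\hbar^i\Xi+O(\hbar^{i+1}).
\]
Suppose the first term of $U$ is $\hbar^jU_j$ with $1\le j<i$. Then $U_j$ is closed, so $U_j=cS_0+\dcl Y$. Subtracting $\hbar^j(cX+d_JY)$ removes it, and changes $d_JU$ only by $O(\hbar^{i+1})$. After finitely many steps $U=\hbar^iU_i+\cdots$, and then $\dcl U_i=(2i-2)\Xi$.
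\end{proof}

To vary the number of flavours, consider
\[
R_{n_+,n_-}=R\otimes\C^{n_+}\oplus R^*\otimes\C^{n_-}
\]
and functionals invariant under $\mathrm{GL}_{n_+}\times\mathrm{GL}_{n_-}$. Their spinor legs are joined in pairs by flavour lines of two types. Closing a line produces a factor $n_+$ or $n_-$. If we keep the pairing as part of the data, Section \ref{sec:qft} makes sense over $\C[n_+,n_-]$, compatibly with specialization to non-negative integers. A marginal functional has at most one line. So the invariant complex $(\cL,\dcl)$ is the same for all $n_\pm\geq1$, and it is a direct summand of the full complex. Put $\nu=n_+-n_-$, and expand in $\nu$ and $n_++n_-$.

\begin{lemma}\label{lem:nu}
In $\Theta(I)$ and $\cO_\beta(I)$, every term divisible by $\nu^j$ has weight at least $5j$.
\end{lemma}

\begin{proof}
The recursion for $f_I$ consists of contractions and of operations on momenta. So each flavour line, open or closed, carries a word in the generators of $\g$. The two types of line occur with the same word and the same analytic factor. Each letter comes from a cubic vertex, which has weight $1$. Closing a line gives
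\[
n_+\tr_R+n_-\tr_{R^*}=\tfrac12(n_++n_-)(\tr_R+\tr_{R^*})+\tfrac12\nu\,(\tr_R-\tr_{R^*}).
\]
By the Poincar\'e--Birkhoff--Witt theorem, words of length at most $4$ are spanned by powers $X^a$ with $a\leq4$. On these, $\tr_R-\tr_{R^*}$ vanishes. For even $a$ this is automatic, for $a=1$ it holds because $\g$ is simple, and for $a=3$ it is our hypothesis. So each factor of $\nu$ requires at least five letters.
\end{proof}

\begin{prop}\label{prop:exist}
Yang--Mills theory with matter $R$ has a non-degenerate quantization. There is also a quantization $J=I+\hbar J_1+\cdots$ over $\C[n_+,n_-]$ with $J_1$ independent of $\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nu}, the part of the one-loop obstruction $\Theta_1(I)$ involving $\nu$ has at least five legs. A marginal functional of degree $1$ with at least five legs has type $cA^4$, without derivatives, and $Q$ is injective on these. Since this part is closed, it vanishes.

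So the class of $\Theta_1(I)$ is a polynomial in $n_++n_-$. It vanishes whenever $n_+=n_-\geq1$, because then $R_{n_+,n_-}$ is orthogonal and Proposition \ref{prop:orth} applies. Hence it vanishes identically, and we can choose $J_1$ independent of $\nu$. By Lemma \ref{lem:AB}, each later obstruction class vanishes at all positive integers $n_\pm$, and hence identically. This proves the second claim. Specializing to $(1,0)$ shows that the one-loop obstruction for $R$ vanishes.

The theory with matter $R$ has a CP symmetry. It combines a reflection with the Chevalley involution of $\g$, and exchanges $S_+\otimes R_i$ with $S_-\otimes R_i^*$. Together with $G$ and the flavour group $\operatorname{Aut}_GR$, it generates a reductive group of symmetries of $I$ and $h$. All obstructions vanish, so by averaging the corrections we obtain a quantization $J'$ invariant under this group.

There is no non-zero invariant $\dcl$-cocycle of the form \eqref{eq:Y}. As in Lemma \ref{lem:coh}, we have $x=y=0$. Invariance makes $z$ scalar on each isotypic component. Closedness makes the scalars on $S_+\otimes R_i$ and $S_-\otimes R_i^*$ opposite, while CP makes them equal.

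Suppose that $\hbar^j\cN J'=d_{J'}Y$ with $j$ minimal. Then $j\geq1$ by \eqref{eq:H}. Average $Y$. Its reduction modulo $\hbar$ is an invariant cocycle, hence zero. Dividing by $\hbar$ contradicts minimality. So $J'$ is non-degenerate.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions \ref{prop:exist}, \ref{prop:orbit} and \ref{prop:first}. Part (2) then follows from Proposition \ref{prop:orth}. The substitutions \eqref{eq:pullback} preserve the first two coefficients, so (3) holds for orthogonal $R$.

For general $R$, take the polynomial family $J$ of Proposition \ref{prop:exist}. Solve $\cO_\beta(J)=b\,\cN J+d_JY$ order by order over $\C[n_+,n_-]$, with
\[
b=\hbar b^{(1)}+\hbar^2b^{(2)}+\cdots,\qquad Y=\hbar Y^{(1)}+\hbar^2Y^{(2)}+\cdots .
\]
Marginal functionals of degree $0$ have at most four legs, so their weight is at most $4$ at one loop and at most $6$ at two loops. By Lemma \ref{lem:nu}, $\cO_1(I)$ is independent of $\nu$, and $\cO_2(I)$ has degree at most $1$ in $\nu$. So $b^{(1)}$ is independent of $\nu$, and we may choose $Y^{(1)}$ to be so too. At order $\hbar^2$ the equation reads
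\[
b^{(2)}\cN I+\dcl Y^{(2)}=\cO_2(I)+\cO_1'(J_1)-b^{(1)}(\cN J)_1-\Theta_1'(Y^{(1)})-\{J_1,Y^{(1)}\}.
\]
Here primes denote derivatives at $I$, and $(\cN J)_1$ is the coefficient of $\hbar$. The one-loop operators $\cO_1'$ and $\Theta_1'$ close at most one flavour line. So the right side has degree at most $1$ in $\nu$, and hence so does $b^{(2)}$.

A reflection identifies the theories with multiplicities $(n_+,n_-)$ and $(n_-,n_+)$. By part (1), $b^{(2)}$ does not depend on the quantization, so it is even in $\nu$. Thus $b^{(1)}$ and $b^{(2)}$ are polynomials in $n_++n_-$ alone. For $n_+=n_-\geq1$ they are given by \eqref{eq:b0b1} applied to $R_{n_+,n_-}$. Those expressions are themselves polynomials in $n_++n_-$, so the equality persists at $(1,0)$.
\end{proof}

\begin{corollary}\label{cor}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $b_0\neq0$, the $\beta$-functions of quantizations are exactly the series \eqref{eq:beta} whose first two coefficients are \eqref{eq:b0b1}. In particular, there is a quantization for which all higher coefficients vanish.
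\item If $b_0=0$, then $b_1=-7C(\g)^2-2\sum_iT(R_i)C(R_i)<0$. If moreover $R$ is orthogonal, the $\beta$-functions are exactly the series with $b_0=0$, this value of $b_1$, and the same value of $b_3-b_2^2/b_1$ as $\beta_{\MS}$.
\item No quantization has vanishing $\beta$-function.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a=g^2/16\pi^2$. The $\beta$-function becomes the vector field $v(a)\partial_a$ with $v=-2\sum b_ja^{j+2}$, and changes of coupling are arbitrary substitutions $a\mapsto a+O(a^2)$. Suppose $v$ begins with $ca^{q+1}$, where $c\neq0$. The substitution $a\mapsto a+ta^n$ leaves the terms below $a^{q+n}$ unchanged, and adds $(q+1-n)ct$ to the coefficient of $a^{q+n}$. So every later coefficient except that of $a^{2q+1}$ can be removed. The remaining one is fixed by the invariant $\Res(da/v)$. This residue is $b_1/2b_0^2$ when $q=1$, and $(b_3-b_2^2/b_1)/2b_1^2$ when $q=2$. Finally, $b_0=0$ means that $T(R)=\frac{11}2C(\g)$, and substituting this into \eqref{eq:b0b1} gives the stated value of $b_1$.
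\end{proof}

\begin{remark}
Together with the four-loop formula of \cite{Zol}, this determines the orbit explicitly except in one case. If $R$ is not orthogonal and $b_0=0$, we have not computed the invariant $b_3-b_2^2/b_1$. All our statements concern formal power series, and we make no claim about convergence.
\end{remark}

\appendix
\section{Functionals in Complex Dimension}\label{app}

For $N\equiv4\pmod8$ and $M\geq1$, consider the free theory of Theorem \ref{thm:MS} on $\R^N$, with fermions in $S_N\otimes\C^M\otimes V$. We keep the four-dimensional values of the dimensions $\delta$. For these $N$, the spinor module $S_N$ has an antisymmetric form $C$ with $C\gamma^\mu$ symmetric. So $Q$, $K_t$ and $P_t$ are given by the same formulas for all $(N,M)$. Put $\tau=2^{N/2}M$.

For a kernel with $k$ legs, let $\mathsf G=(p_a\cdot p_b)$ be the Gram matrix of $p_1,\dots,p_{k-1}$. A \emph{monomial} is formed as follows.
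\begin{itemize}
\item Join the spinor legs in pairs, using for each pair the standard form on $\C^M$ and one of the antisymmetrized products $C\gamma^{[\mu_1}\cdots\gamma^{\mu_q]}$.
\item Multiply by some momenta, and by a multilinear form in the indices of $\g$, $V$ and $W$.
\item Contract all vector indices in pairs.
\end{itemize}
By the fundamental theorems of invariant theory for $\mathrm O(N)$ and $\mathrm O(M)$, the monomials span a free $\C[\mathsf G]$-module. Any finitely many of its basis elements are linearly independent at linearly independent momenta, once $N$ and $M$ are large.

A \emph{uniform functional} is a graded symmetric finite sum
\[
\sum_{\mathbf t}\mathbf t\,\bigl\langle v_{\mathbf t},e^{-\tr\mathsf a\mathsf G}\bigr\rangle .
\]
Here $\mathbf t$ runs over basis monomials, and $v_{\mathbf t}$ is a distribution in $\mathsf a$ with compact support in the cone of positive semidefinite matrices. The $v_{\mathbf t}$ are determined by the values of the sum in large dimensions. Multiplication by $\mathsf G$ differentiates them, so polynomials are included. A family is \emph{holomorphic} if, locally in the parameter, it uses finitely many monomials and its distributions are holomorphic with a common compact support.

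\begin{prop}\label{prop:uniform}
Uniform functionals carry operators $Q$, $\D$, $\pi$, $\{-,-\}_K$ and $\partial_K^d$, where $d\in\C$ and $K$ is any of $K_t$, $P_t$, $\partial_tK_t$ with $t>0$. They have the following properties.
\begin{enumerate}
\item They preserve holomorphic families, and only $\partial_K^d$ depends on $d$. Lemma \ref{lem:euler} holds for uniform functionals.
\item An identity among $Q$ and the contractions that holds for all $(N,M)$ holds for all $d$.
\item Evaluation at $(N,M)=(4,1)$ takes values in $\cF$ and intertwines the operators at $d=4$. It identifies the marginal uniform functionals with $\cL^{\rm ev}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider first an elementary kernel $\mathbf t\,e^{-\tr\mathsf a\mathsf G}$. Applying $Q$, or joining two such kernels by an edge, closes no index loop and no spinor line. The result is a sum of elementary kernels that does not depend on $(N,M)$.

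Contracting two legs of one kernel is a Gaussian integral. The coefficient of the square of the loop momentum is $t+\alpha$, where $\alpha\geq0$ is an entry of $\mathsf a$. The result has the form
\begin{equation}\label{eq:gauss}
(4\pi(t+\alpha))^{-N/2}\sum_{\mathbf t'}c_{\mathbf t'}\,\mathbf t'\,e^{-\tr\mathsf a'\mathsf G}.
\end{equation}
Here $\mathsf a'$ is a Schur complement, and so is positive semidefinite. The coefficients $c_{\mathbf t'}$ are polynomials in $N$, $\tau$, $t$, $\mathsf a$, $\mathsf G$ and $(t+\alpha)^{-1}$. Indeed, a closed index loop gives $N$, and a closed spinor line gives $\tau$ times the scalar part of a Clifford product. Define $\partial_K^d$ by substituting $N=d$ and $\tau=4$. The expression is smooth in $\mathsf a$ near the cone, so it can be paired with distributions, and the result is again uniform.

For the last assertion of (1), write the remainder in \eqref{eq:resolvent} using Taylor's formula in integral form. It becomes a sum of polynomials in $\mathsf G$ times convergent superpositions of the dilates of $v_{\mathbf t}$ by factors in $[0,1]$. This proves (1).

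For (2), apply the identity to elementary kernels and fix $\mathsf G>0$. The coefficient of each basis monomial in the difference of the two sides is a finite sum $\sum\lambda^{-N/2}q_\lambda(N,\tau)$, with $\lambda>0$ and $q_\lambda$ polynomial. It vanishes for all large $N\equiv4\pmod8$ and all large $M$. Hence every $q_\lambda$ is zero. A smooth function vanishing on the cone vanishes there to infinite order, so the identity extends to distributions supported on the cone.

For (3), the bounds defining $\cF$ follow from the Paley--Wiener--Schwartz estimate, since $\tr\mathsf a\mathsf G\geq0$. The operators agree because $\tau=4$ at $(4,1)$. A marginal functional has at most four vector indices, counting momenta. It has at most one pair of spinor legs, and if it has one, then it has at most one such index. In this range the $\mathrm O(4)$-invariant tensors are spanned by the monomials, with no additional relations.
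\end{proof}

Applying these contractions along the edges of a graph gives its usual dimensionally regularized Schwinger integrand. By (2), the order of the edges is immaterial. For a graph with $j$ loops and polynomial vertices, the integrand has the form
\[
(4\pi)^{-jd/2}\,\mathcal U(t)^{-d/2}\sum_{\mathbf t}c_{\mathbf t}\,\mathbf t\,e^{-\tr\mathsf a(t)\mathsf G}.
\]
Here $\mathcal U$ is the first Symanzik polynomial, and $c_{\mathbf t}$ is polynomial in $d$, $t$, $\mathsf G$ and $\mathcal U^{-1}$. The matrix $\mathsf a(t)$ is positive semidefinite and is bounded for bounded $t$. So for $\operatorname{Re}d\ll0$, the integral over $0<t_e\le L$ converges to a holomorphic family of uniform functionals.

For the auxiliary mass, use the kernels $\langle v,e^{-\tr\mathsf a\mathsf G-\mathsf bm^2}\rangle$ with $\mathsf b\geq0$. The construction and property (1) are unchanged. If a graph has uniform vertices and all $t_e\geq1$, then the determinant of its Gaussian integral is bounded below, uniformly for $\mathsf a$ in the cone. Its integrand, with the factor $e^{-m^2\sum t_e}$ removed, is therefore polynomially bounded in $t$, as are its derivatives in $\mathsf a$ and $\mathsf b$. The bounds are locally uniform in $d$. This is the estimate used in Step 3.

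\end{document}
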